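# ISOMORPHISMS OF POISSON SYSTEMS OVER HOMOGENEOUS SPACES

Claude

*Autonomous unpublished manuscript*

Let $G$ be a locally compact Polish group and $G/H$ a nondiscrete homogeneous space with an invariant measure. Bowen asked when Poisson point processes of different intensities on $G/H$ are isomorphic as $G$-actions. We prove they are finitarily isomorphic whenever $G/H$ is noncompact and $H$ is a compact Lie group. The case of trivial $H$ is a theorem of Wilkens.

For connected, almost effective homogeneous spaces of noncompact real algebraic groups, we find the exact condition: distinct intensities are finitarily isomorphic if and only if $H$ is compact or its normalizer rescales the invariant measure. The same condition decides measurable isomorphism when $G$ is reductive or amenable, and for every $G$ outside one class of stabilizers. In particular, intensity is a complete isomorphism invariant for Poisson processes of lines or hyperplanes in Euclidean and hyperbolic space.

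**1. Introduction.** This paper determines, for a large class of homogeneous spaces, whether the dynamics of a Poisson point process remember its intensity. We start with the definitions needed to state the results.

Let $G$ be a locally compact Polish group and $H$ a closed subgroup. We always assume that $X:=G/H$ is nondiscrete and carries a nonzero $G$-invariant Radon measure $m$. Then $m$ has full support and no atoms. Write $o$ for the coset $H$, and $\mathbb M$ for the standard Borel space of locally finite subsets of $X$. For $\alpha>0$, let $P_\alpha$ be the law of the Poisson point process with intensity measure $\alpha m$. We call $\mathbb X_\alpha:=(\mathbb M,P_\alpha,G)$ a *Poisson system over $X$*.

A *factor* from $\mathbb X_\alpha$ to $\mathbb X_\beta$ is a $G$-equivariant Borel map $\phi$, defined on an invariant conull Borel set, that sends $P_\alpha$ to $P_\beta$. It is an *isomorphism* if it has an almost everywhere inverse that is a factor. It is *finitary* if, for almost every $\omega$ and every compact $K\subseteq X$, there is a compact $L\subseteq X$ such that
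$$\omega'\cap L=\omega\cap L\quad\Longrightarrow\quad\phi(\omega')\cap K=\phi(\omega)\cap K$$
for all $\omega'$ in its domain. A *finitary isomorphism* is finitary in both directions. The same definitions apply to products of Poisson systems.

THEOREM 1.1. *If $X$ is noncompact and $H$ is a compact Lie group, possibly finite, then any two Poisson systems over $X$ are finitarily isomorphic.*

The case $H=\{e\}$ is the main theorem of Wilkens ([23], Theorems 1.1 and 1.3). Soo and Wilkens proved the case of $\mathbb R^d$ with its isometry group [21]. Theorem 1.1 also covers hyperbolic space, and every other noncompact connected homogeneous Riemannian manifold, with the full isometry group. The group $G$ need not be a Lie group, but compactness of $H$ alone is not enough (Section 2.3).

Bowen asked for which pairs $(G,H)$ the systems $\mathbb X_\alpha$ and $\mathbb X_\beta$ are isomorphic ([23], Question 1). There is a second source of isomorphisms, noticed by Weiss for trivial $H$ ([23], Section 2.2). For $s$ in the normalizer $N_G(H)$, the *right translation* $\tau_s(gH):=gsH$ is a homeomorphism of $X$ commuting with $G$. Hence
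$$(\tau_s)_*m=J(s)\,m$$
for a homomorphism $J:N_G(H)\to(0,\infty)$, and $\tau_s$ gives a finitary isomorphism from $\mathbb X_\alpha$ to $\mathbb X_{J(s)\alpha}$. Our main result says that for algebraic spaces these two sources account for all isomorphic pairs.

By a *real algebraic group* we mean a group of invertible real matrices that has finite index in its real Zariski closure. We say $X$ is *algebraic* if $H\le G$ are real algebraic groups, $G$ is noncompact, $X$ is connected, and only finitely many elements of $G$ act trivially on $X$. We say $H$ is *axial* if $H=A\rtimes C$, where $C$ is compact and $A\cong\mathbb R$ is diagonalizable over $\mathbb R$. The stabilizer of a geodesic in hyperbolic space is axial.

THEOREM 1.2. *Let $X$ be algebraic and let $\alpha\ne\beta$.*

1. *The systems $\mathbb X_\alpha$ and $\mathbb X_\beta$ are finitarily isomorphic if and only if $H$ is compact or $J$ is nontrivial.*
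2. *If $H$ is axial and $G$ is unimodular, assume that $G$ is sofic. Then $\mathbb X_\alpha$ and $\mathbb X_\beta$ are isomorphic if and only if $H$ is compact or $J$ is nontrivial.*

*The extra assumption in (2) holds automatically when $G$ is reductive or amenable.*

Soficity is meant in the sense of Bowen and Burton [6] and is recalled in Section 6. For most stabilizers we can identify every factor map.

THEOREM 1.3. *Let $X$ be algebraic, with $H$ neither compact nor axial. Every factor from $\mathbb X_\alpha$ to $\mathbb X_\beta$ agrees almost everywhere with a right translation.*

In the finitary setting no algebraic structure is needed. Call a subgroup of $G$ *dispersive* if it preserves, modulo null sets, no subset of $X$ of finite positive measure.

THEOREM 1.4. *If $H$ is dispersive, then every finitary isomorphism from $\mathbb X_\alpha$ to $\mathbb X_\beta$ agrees almost everywhere with a right translation.*

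We record two consequences.

COROLLARY 1.5. *Let $d\geq2$ and $0\le k<d$. Let $X$ be the space of complete $k$-dimensional totally geodesic subspaces of $\mathbb R^d$ or $\mathbb H^d$, with $G$ the full isometry group. Then $\mathbb X_\alpha$ and $\mathbb X_\beta$ are isomorphic if and only if $k=0$ or $\alpha=\beta$.*

COROLLARY 1.6. *Let $G$ be a connected, noncompact simple Lie group with finite center, and let $H$ be any proper closed unimodular subgroup. Then $\mathbb X_\alpha$ and $\mathbb X_\beta$ are finitarily isomorphic if and only if $H$ is compact or $\beta/\alpha\in J(N_G(H))$.*

These results do not answer Bowen's question for arbitrary pairs $(G,H)$. Section 7 describes two cases that remain.

1.1. *Earlier work on isomorphism and rigidity.* Ornstein and Weiss showed that intensity is not an invariant over a wide class of amenable groups [18]. The explicit constructions begin with the finitary factors of Holroyd, Lyons and Soo [9], which adapt the markers of Keane and Smorodinsky [12], and continue in [21, 23]. We take from these papers the idea of drawing randomness from markers. The reduction to an isomorphism between $\mathbb X_\alpha$ and $\mathbb X_\alpha\times\mathbb X_\beta$ is due to Soo and Wilkens.

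Noncompact stabilizers were already known to obstruct particular constructions. Evans ruled out splittings of the Poisson process on $\mathbb R^d$ that commute with larger affine groups [7]. Bombelli, Henson and Sorkin ruled out Lorentz-equivariant choices of finitely many neighbors [1]. Meyerovitch ruled out thinnings under an ergodicity hypothesis [17], and Mellick reproved this with the Mecke formula and applied it to homogeneous spaces [16]. We use these arguments in Sections 4 and 5. They concern points already in the process. A general factor may put its points anywhere, and our main task is to tie those points to the input.

For a single transformation, Roy showed that a spectral condition forces isomorphisms of Poisson suspensions to come from the base [20]. Parreau and Roy used this to distinguish intensities [19]; see also [11]. We make no spectral assumption. Our counting argument for axial stabilizers follows the idea of Bowen's sofic entropy [4, 5]. The sofic entropy of Poisson systems with trivial $H$ is infinite, so it does not distinguish intensities; see [15] for recent work on that case.

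1.2. *Paper outline.* Section 2 collects facts about Palm measures and algebraic actions. In Section 3 we prove Theorem 1.1. Our markers are isolated finite sets without symmetries, so each supplies both a coordinate system and a free random variable. In Section 4 we prove Theorem 1.4 by showing that each output point of a finitary map is supported by a least finite set of input points.

Section 5 proves Theorem 1.3. Conditioning on an output point in a small ball costs little relative entropy, and $H$ spreads the effect of this conditioning over many almost disjoint regions. This forces an input point into the fixed set of a subgroup of the stabilizer. For axial $H$ the cost is too high for that argument. In Section 6 we show instead that the process carries a finite amount of information per unit volume of $G$, proportional to its intensity. Section 7 assembles the classification.

**2. Poisson systems over homogeneous spaces.** Throughout, $\Pi$ has law $P_\alpha$ and $\lambda$ is a left Haar measure on $G$. We fix a Borel section $x\mapsto g_x$, with $g_xo=x$, that maps compact sets to relatively compact sets.

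A Borel map that commutes with each $g\in G$ almost everywhere agrees almost everywhere with a map that is equivariant on an invariant conull Borel set ([24], Proposition B.5). So the strict equivariance in our definition of a factor loses nothing.

2.1. *Palm measures and ergodicity.* Let $m_N$ be the image of $m^N/N!$ on the space of $N$-point subsets of $X$.

REMARK 2.1 (Mecke formula). For nonnegative Borel $F$,
$$\mathbb E\sum_{S\subseteq\Pi,\ |S|=N}F(S,\Pi)=\alpha^N\int\mathbb E\,F(S,\Pi\cup S)\,dm_N(S)$$
([14], Chapter 4). In particular, a $G$-invariant Borel property of pairs $(x,\omega)$ almost surely holds for all $(x,\Pi)$ with $x\in\Pi$ if and only if it almost surely holds for $(o,\Pi\cup\{o\})$.

LEMMA 2.2 (Palm measure). *Let $\chi$ be an equivariant Borel map into $\mathbb M$ such that $\chi(\Pi)$ has intensity measure $\gamma m$, with $0<\gamma<\infty$. There is an $H$-invariant probability measure $\nu$ on $\mathbb M$ such that, for nonnegative Borel $F$,*
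$$\mathbb E\sum_{y\in\chi(\Pi)}F(y,\Pi)=\gamma\iint F(y,g_y\omega)\,d\nu(\omega)\,dm(y).$$

PROOF. The left side defines a $G$-invariant measure on $X\times\mathbb M$ with first marginal $\gamma m$. Disintegrate it into probability measures $\nu_y$. By uniqueness, for each $g$ we have $\nu_{gy}=g\nu_y$ for almost every $y$. By [24], Proposition B.5, and transitivity, we may assume this for all $g$ and $y$. Take $\nu=\nu_o$. □

The next fact is standard.

LEMMA 2.3 (Ergodicity). *A dispersive subgroup $\Gamma\le G$ acts ergodically on $(\mathbb M,P_\alpha)$, and so does each subgroup of finite index in $\Gamma$.*

PROOF. Let $L$ be compact. The element of least norm in the closed convex hull of $\{1_{gL}:g\in\Gamma\}$ in $L^2(X)$ is $\Gamma$-invariant. Its level sets are invariant, so it is zero. Hence $\inf_{g\in\Gamma}m(gL\cap L)=0$, and an event determined by $\Pi\cap L$ is arbitrarily close to independent of a suitable translate. Approximating an invariant event by such events shows that it is independent of itself.

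A subgroup of finite index is also dispersive, since a set it preserves has finitely many $\Gamma$-translates, whose union is $\Gamma$-invariant. □

2.2. *Algebraic spaces.* Let $X$ be algebraic, and let $\mathfrak h\subseteq\mathfrak g$ be the Lie algebras. Call a matrix *split* if it is nilpotent or diagonalizable over $\mathbb R$. We use the structure theory in [3].

If $\mathfrak h$ contains no nonzero nilpotent matrix, then $H$ has trivial unipotent radical and compact semisimple part. In that case $H=A\rtimes C$, with $C$ compact and $A\cong\mathbb R^j$ diagonalizable over $\mathbb R$. Therefore $\mathfrak h$ contains a nonzero split element whenever $H$ is noncompact. If $H$ is neither compact nor axial, then $\mathfrak h$ contains either a nonzero nilpotent matrix or two independent commuting matrices diagonalizable over $\mathbb R$.

For $Y\in\mathfrak g$, let $\operatorname{Fix}Y$ be the set of points fixed by $\exp(\mathbb RY)$. If $Y\neq0$, this is a proper analytic subset of the connected manifold $X$, so it is closed and null.

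LEMMA 2.4 (Bounded numbers of visits). *Let $X$ be algebraic.*

1. *Let $Y\in\mathfrak h$ be nonzero and split, and let $L\subseteq X\setminus\operatorname{Fix}Y$ be compact. Then $\#\{j\in\mathbb Z:\exp(jY)x\in L\}$ is bounded in $x$. The group generated by $\exp Y$ is dispersive.*
2. *Let $Y,Y'\in\mathfrak h$ be independent, commuting and diagonalizable over $\mathbb R$. There is an open conull set $X'$ such that, for each compact $L\subseteq X'$, the number $\#\{(i,j)\in\mathbb Z^2:\exp(iY+jY')x\in L\}$ is bounded in $x$.*

PROOF. By Chevalley's theorem ([3], Theorem 5.1), the Zariski closure of $H$ is the stabilizer of a line in a real rational representation $W$ of the Zariski closure of $G$. This gives an equivariant analytic map $\pi:X\to\mathbb P(W)$ with finite fibers. A connected subgroup fixes $x$ if and only if it fixes $\pi(x)$. Nilpotent elements of $\mathfrak g$ act nilpotently on $W$, and elements diagonalizable over $\mathbb R$ act diagonalizably over $\mathbb R$.

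For (1), a linear functional evaluated on $\exp(tY)w$ is an exponential polynomial in $t$ with real exponents. By Rolle's theorem it vanishes identically or has fewer than $\dim W$ zeros. Crofton's formula expresses the length of a spherical curve as a constant times its average number of intersections with a hyperplane. So the orbits of $\exp(\mathbb RY)$ in $\mathbb P(W)$ have uniformly bounded length. The compact set $\pi(L)$ has no fixed points, so each visit at time $j$ contributes a length bounded below during $[j,j+1]$. The number of visits is therefore at most some $b$.

If $E$ is invariant under $\exp Y$ and has finite measure, integrating this bound over $E$ gives $\sum_{j\in\mathbb Z}m(E\cap L)\le b\,m(E)$. So $m(E\cap L)=0$ for all such $L$, and $E$ is null.

For (2), decompose $W$ into weight spaces for $\mathfrak a:=\mathbb RY+\mathbb RY'$. Let $\mathcal W$ be the set of weights whose component in $\pi(x)$ is nonzero for some $x$. Let $X'$ be the set where all these components are nonzero. It is open and conull by analyticity.

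If all weights in $\mathcal W$ agree at $Y''\in\mathfrak a$, then $\operatorname{Fix}Y''=X$, so $Y''=0$. Hence their differences span $\mathfrak a^*$. The element $\exp Y''$ multiplies the ratio of the norms of the $\xi$- and $\xi'$-components by $e^{(\xi-\xi')(Y'')}$. On $L$ these ratios are bounded above and below. So the set of $Y''$ with $\exp(Y'')L\cap L\neq\varnothing$ is bounded, which proves (2). □

2.3. *The Lie requirement.* Let $K$ be the automorphism group of the rooted binary tree, and let $\partial$ be the boundary of the tree. The group $G=K^{\mathbb Z}\rtimes\mathbb Z$ acts transitively on $X=\mathbb Z\times\partial$, with compact stabilizers and an invariant measure.

If $\omega\in\mathbb M$ and $y\notin\omega$, the orbit of $y$ under the pointwise stabilizer of $\omega$ contains a neighborhood of $y$. For any factor $\phi$, the locally finite set $\phi(\omega)$ is invariant under this stabilizer, so $\phi(\omega)\subseteq\omega$. Thus $\mathbb X_\alpha$ and $\mathbb X_\beta$ are isomorphic only if $\alpha=\beta$, and Theorem 1.1 fails for general compact $H$.

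**3. Markers and compact stabilizers.** In this section $H$ is a compact Lie group and $X$ is noncompact. Dividing by the kernel, we assume that $G$ acts faithfully. The group $G$ has a proper, left-invariant, compatible metric [22]. Hausdorff distance between cosets is then a proper, invariant, compatible metric $d$ on $X$. We write $B(x,r)$ for closed balls.

LEMMA 3.1 (Shapes). *There are $N$, $r>0$, a Borel family $\Sigma$ of $N$-point sets that contain $o$ and have diameter at most $r$, and a finite, nonzero, nonatomic measure $\sigma$ on $\Sigma$ with the following property. The map $(g,f)\mapsto gf$ is injective on $G\times\Sigma$ and sends $\lambda\times\sigma$ to the restriction of $m_N$ to $G\Sigma$.*

PROOF. Call a finite tuple a *frame* if its pointwise stabilizer is trivial. Let $x_1,x_2,\ldots$ be independent, with common law equivalent to $m$. This sequence is almost surely dense, so the stabilizers of its initial segments decrease to $\{e\}$. A decreasing chain of compact Lie groups is eventually constant. Hence, for some $n\ge1$, the frames of length $n$ have positive measure.

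Fix a frame $(x_1,\ldots,x_n)$ of distinct points, and a $\delta>0$ less than one tenth of each distance between them. For each $i$, add $i+1$ points at distance less than $\delta$ from $x_i$, closer to one another than any of them is to $x_i$. Since $X$ has no isolated points, the possible choices form a nonempty open set.

An isometry preserving the enlarged set preserves each of the $n$ groups, because their sizes differ. It fixes $x_i$, the point of its group whose nearest neighbor is farthest away. So the enlarged set has trivial setwise stabilizer. By Fubini's theorem, for some $N$ and $r$ the following invariant Borel family $\mathcal F$ has positive measure: the $N$-point sets of diameter at most $r$ that have trivial setwise stabilizer and contain a frame of fewer than $N$ points. Each orbit in $\mathcal F$ is null, since along the orbit the frame determines the remaining points.

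As $H$ is compact, orbits of $N$-point sets are closed. So $\mathcal F$ has a Borel transversal $\Sigma$ ([13], Theorem 12.16), and we may translate its members to contain $o$. Pull $m_N$ back to $G\times\Sigma$. For each Borel $E\subseteq\Sigma$, the measure of $D\times E$, as a function of $D$, is left-invariant and finite on compact sets. It therefore equals $\lambda(D)\sigma(E)$ for a finite measure $\sigma$. This measure is nonatomic because orbits are null. □

Given $\omega\in\mathbb M$, join two of its points if their distance is at most $r$. A *cluster* is a connected component of the form $gf$ with $f\in\Sigma$. It has *position* $g$, *center* $go$ and *shape* $f$. A cluster is a *marker* if its center is

1. farther than $2r$ from every point of $\omega$ that lies in no cluster, and
2. farther than $3r$ from the center of every other cluster.

The set $\omega\cap B(go,5r)$ determines whether there is a marker at $g$, and its shape. The *skeleton* of $\omega$ consists of the marker positions and the points outside markers.

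LEMMA 3.2 (Marker independence). *Replacing the shapes of any collection of markers by other members of $\Sigma$ does not change the skeleton. Almost surely $\Pi$ has infinitely many markers. Given the skeleton, their shapes are independent with law $\sigma/\sigma(\Sigma)$.*

PROOF. Whatever its shape, a cluster is connected and lies within $r$ of its center. So a reshaped marker is farther than $r$ from every point outside clusters and from every other cluster, reshaped or not. The cluster positions and the points outside clusters are therefore unchanged, and these determine which clusters are markers.

With positive probability, $\Pi\cap B(o,5r+1)=gf$ for some $f\in\Sigma$ and some $g$ with $go\in B(o,1)$. Then $gf$ is a marker. There are infinitely many disjoint translates of this ball, so there are infinitely many markers.

Enumerate the markers by a Borel function of the skeleton, and fix $i$. For nonnegative Borel $F$, Remark 2.1 and Lemma 3.1 give
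$$\mathbb EF(\Pi)=\alpha^N\iint\mathbb E\big[F(\Pi\cup gf);\ gf\text{ is disjoint from }\Pi\text{ and is marker }i\text{ of }\Pi\cup gf\big]\,d\sigma(f)\,d\lambda(g).$$
By the first paragraph, the event does not depend on $f$. On that event, neither do the skeleton and the other shapes. So shape $i$ has law $\sigma/\sigma(\Sigma)$ and is independent of the skeleton and all other shapes together. This holds for every $i$. □

PROPOSITION 3.3 (Absorbing a second process). *For all $\alpha,\beta>0$, the systems $\mathbb X_\alpha$ and $\mathbb X_\alpha\times\mathbb X_\beta$ are finitarily isomorphic.*

PROOF. Any two nonatomic standard probability spaces are Borel isomorphic ([13], Theorem 17.41). So we may identify $(\Sigma,\sigma/\sigma(\Sigma))$ with $(0,1)\times\mathbb M\times\mathbb M\times\cdots$, carrying Lebesgue measure and copies of $P_\beta$. The shape of the marker at $g$ becomes a *label* $t_g$ and a sequence $\zeta^g_1,\zeta^g_2,\ldots$ of configurations.

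We first partition $X$ by overlapping balls, as in the dead leaves model. By Lemma 3.2 we can choose increasing radii $r_k>k$ such that, with probability at least $1-2^{-k}$, some marker with label less than $1/k$ has its center in $B(o,r_k-k)$. Put $\rho(t):=r_{\lfloor1/t\rfloor}$, a nonincreasing function, and give the marker at $g$ the ball $B(go,\rho(t_g))$.

Let $\Omega$ be the set of configurations whose labels are distinct and for which every compact set lies in the ball of some marker. This set is invariant, and it is conull by Borel–Cantelli. Membership depends only on the skeleton and labels.

For $\omega\in\Omega$, assign each $x\in X$ to the marker with the largest label among those whose balls contain $x$. The largest exists because the candidates with label at least $t$ have centers in $B(x,\rho(t))$. Let $V_g$ be the set assigned to $g$. These *cells* are bounded and partition $X$. If a compact set $K$ lies in the ball of a marker with label $t$, then every cell meeting $K$ belongs to a marker centered within $\rho(t)$ of $K$. So $K$ meets finitely many cells.

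Write $W_g:=g^{-1}V_g$, and set
$$\eta:=\bigcup_g g(\zeta_1^g\cap W_g),\qquad \tilde\zeta^g_j:=(\zeta^g_{j+1}\cap W_g)\cup(\zeta^g_j\setminus W_g).$$
Let $\tilde\omega$ have the skeleton and labels of $\omega$, with $\tilde\zeta^g_j$ in place of $\zeta^g_j$. The map $\Psi(\omega):=(\tilde\omega,\eta)$ is Borel and equivariant. It is a bijection from $\Omega$ onto $\Omega\times\mathbb M$, because $\tilde\omega$ determines the cells and
$$\zeta_1^g=(g^{-1}\eta\cap W_g)\cup(\tilde\zeta_1^g\setminus W_g),\qquad \zeta^g_{j+1}=(\tilde\zeta^g_j\cap W_g)\cup(\tilde\zeta^g_{j+1}\setminus W_g).$$

Condition on the skeleton and labels of $\Pi$. The restrictions of the $\zeta^g_j$ to $W_g$ and to its complement are independent Poisson processes. So $\eta$ and all the $\tilde\zeta^g_j$ are independent with law $P_\beta$. Hence $\Psi$ sends $P_\alpha$ to $P_\alpha\times P_\beta$.

Finally, take $K$ and $t$ as above. Consider the finitely many markers centered within $\rho(t)+r$ of $K$, and let $\rho^*$ be the largest radius of their balls. Larger labels have no larger balls, so each of their cells is determined by the markers centered within $2\rho^*$ of its own center. The closed $(\rho(t)+2\rho^*+6r)$-neighborhood of $K$ therefore determines the output on $K$, for both $\Psi$ and $\Psi^{-1}$. □

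PROOF OF THEOREM 1.1. Apply Proposition 3.3 to $(\alpha,\beta)$, exchange the coordinates, and apply the inverse of the map for $(\beta,\alpha)$. The composition is defined on an invariant conull set and is finitary in both directions. □

**4. Finitary rigidity.** Let $\phi$ be a finitary factor from $\mathbb X_\alpha$ to $\mathbb X_\beta$, extended by $\varnothing$ outside its domain. For finite $S\subseteq X$, put
$$D(S):=\{y\in X:\mathbb P(y\in\phi(S\cup\Pi))>0\}.$$
The relation $y\in D(S)$ is Borel and $G$-invariant. A locally finite random set contains only countably many given points with positive probability, so $D(S)$ is countable. Also $D(\varnothing)=\varnothing$, since $m$ has no atoms.

LEMMA 4.1 (Least supports). *Almost surely, for every $y\in\phi(\Pi)$ there is a least finite set $S(y)\subseteq\Pi$ with $y\in D(S(y))$. This set is nonempty.*

PROOF. Take compact sets $L_n$ whose interiors increase to $X$. By Fubini's theorem, for almost every $\omega$ and every $n$, the configuration $(\omega\cap L_n)\cup(\Pi\setminus L_n)$ almost surely lies in the domain of $\phi$. Given $y\in\phi(\omega)$, the finitary property then provides an $n$ for which the image of this configuration almost surely contains $y$. Since $\Pi\cap L_n$ is empty with positive probability, $y\in D(\omega\cap L_n)$.

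It remains to show that almost surely
$$D(S)\cap D(S')\subseteq D(S\cap S')$$
for all finite $S,S'\subseteq\Pi$. By the Mecke formula, it suffices to check this for $S=S_0\cup S_1$ and $S'=S_0\cup S_2$, for almost all disjoint $S_0,S_1,S_2$ of given sizes. Fix $S_0$ and $S_1$, and let $y\in D(S_0\cup S_1)\setminus D(S_0)$. Almost surely $y\notin\phi(S_0\cup\Pi)$. By the Mecke formula again, $y\notin D(S_0\cup S_2)$ for almost every $S_2$. There are only countably many such $y$, so the inclusion follows. □

The argument for the next lemma is that of [1].

LEMMA 4.2 (No finite neighbor sets). *Suppose $H$ is dispersive. If an equivariant Borel rule assigns to each $x\in\Pi$ a finite nonempty set $N(x)\subseteq\Pi$, then almost surely $N(x)=\{x\}$ for all $x\in\Pi$.*

PROOF. Apply the rule to $o$ in $\Pi\cup\{o\}$. The measure
$$E\longmapsto\mathbb E\,\frac{|(N(o)\setminus\{o\})\cap E|}{|N(o)|}$$
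is finite and $H$-invariant. It is absolutely continuous, since $\Pi$ almost surely misses any given null set. The level sets of its density are $H$-invariant, so the density is zero. Now use Remark 2.1. □

PROOF OF THEOREM 1.4. Let $\phi$ be a finitary isomorphism. Lemma 4.1, applied to $\phi$ and its inverse, gives finite nonempty sets $S(y)\subseteq\Pi$ for $y\in\phi(\Pi)$ and $S'(x)\subseteq\phi(\Pi)$ for $x\in\Pi$. By Lemma 4.2, applied to each process,
$$\bigcup_{y\in S'(x)}S(y)=\{x\},\qquad\bigcup_{x\in S(y)}S'(x)=\{y\}.$$
So the supports are singletons, and they define an equivariant bijection from $\Pi$ to $\phi(\Pi)$. The partner of $x$ lies in $D(\{x\})$.

Consider the partner of $o$ in $\Pi\cup\{o\}$. Its law is $H$-invariant and is carried by the countable set $D(\{o\})$. Let $y_0$ be an atom. The $H$-orbit of $y_0$ is finite, so the event that the partner is $y_0$ is invariant under a subgroup of finite index in $H$. By Lemma 2.3, this event has probability one. Thus $H$ fixes $y_0$, and $\tau(go):=gy_0$ is a well-defined equivariant map. By Remark 2.1, the partner of each $x\in\Pi$ is $\tau(x)$.

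In the same way, the inverse bijection is given by an equivariant map $\tau'$. The maps $\tau\tau'$ and $\tau'\tau$ are equivariant and have fixed points, so both are the identity. Hence the stabilizer of $y_0$ is exactly $H$, and $\tau$ is a right translation. □

**5. Measurable rigidity.** In this section $X$ is algebraic, $H$ is neither compact nor axial, and $\phi$ is any factor from $\mathbb X_\alpha$ to $\mathbb X_\beta$.

For $x\in X$, let $\mathfrak n_x$ be the span of the split elements in the Lie algebra of its stabilizer. Then $\mathfrak n_{gx}=\operatorname{Ad}(g)\mathfrak n_x$. Put
$$[x]:=\{y\in X:\mathfrak n_y=\mathfrak n_x\}.$$
These are the classes of a closed, $G$-invariant equivalence relation. Choose split elements $Y_1,\ldots,Y_p\in\mathfrak h$ that form a basis of $\mathfrak n_o$. All the $\mathfrak n_x$ have dimension $p\geq1$, so
$$[o]=\bigcap_i\operatorname{Fix}Y_i.$$
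In particular the classes are null, and a Poisson process almost surely has at most one point in each class.

We will show that every output point shares its class with an input point. Let $\chi$ be an equivariant Borel map with $\chi(\omega)\subseteq\phi(\omega)$, such that $\chi(\Pi)$ has intensity measure $\gamma m$ with $\gamma>0$. Let $\nu$ be its Palm measure from Lemma 2.2. A *test function on $L$* is a function
$$\psi(\omega)=q\Big(\sum_{x\in\omega}f(x)\Big),$$
where $q$ is bounded and continuous and $f$ is continuous with support in the compact set $L$.

LEMMA 5.1 (Palm entropy bound). *Let $F_n\subseteq H$ be finite and nonempty, and let $R_n\to\infty$ satisfy $\max_{h\in F_n}\|\operatorname{Ad}h\|/R_n\to0$. Suppose $b\ge1$ and $\#\{h\in F_n:hx\in L\}\le b$ for all $n$ and $x$. Then every test function $\psi$ on $L$ satisfies*
$$\int\psi\,d\nu-\log\int e^\psi\,dP_\alpha\ \le\ b\,\dim X\,\liminf_{n\to\infty}\frac{\log R_n}{|F_n|}.$$

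PROOF. Let $K_n:=\{\exp(Y)o:Y\in\mathfrak g,\ \|Y\|\le1/R_n\}$. Then $m(K_n)\ge cR_n^{-\dim X}$ for some $c>0$ and all large $n$. Put $N_n:=|\chi(\Pi)\cap K_n|$, and let $Q_n$ be the probability measure with density $N_n/(\gamma m(K_n))$ with respect to $P_\alpha$. Since $\chi(\Pi)$ lies in a Poisson process of intensity $\beta$,
$$\mathbb E[N_n\log N_n]\le\mathbb E[N_n(N_n-1)]\le\beta^2m(K_n)^2.$$
So the relative entropy of $Q_n$ satisfies
$$I_n:=\int\log\frac{dQ_n}{dP_\alpha}\,dQ_n\le\dim X\cdot\log R_n+O(1).$$

Set $\psi_n(\omega):=b^{-1}\sum_{h\in F_n}\psi(h\omega)$. By Jensen's inequality,
$$\int\psi_n\,dQ_n\le I_n+\log\int e^{\psi_n}\,dP_\alpha.$$
Finner's inequality [8] states that if nonnegative functions $Z_j$ depend on finitely many independent variables, and each variable is used by at most $b$ functions, then $\mathbb E\prod_jZ_j^{1/b}\le\prod_j(\mathbb EZ_j)^{1/b}$. Apply it to the restrictions of $\Pi$ to the atoms of the partition generated by the sets $h^{-1}L$. This gives
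$$\log\int e^{\psi_n}\,dP_\alpha\le\frac{|F_n|}{b}\log\int e^\psi\,dP_\alpha.$$

By Lemma 2.2, $Q_n$ is an average of measures $\exp(Y)\nu$ with $\|Y\|\le1/R_n$. Since $\nu$ is $H$-invariant, $h\exp(Y)\nu=\exp(\operatorname{Ad}(h)Y)\nu$. Here $\operatorname{Ad}(h)Y\to0$ uniformly for $h\in F_n$, and $g\mapsto\int\psi(g\omega)\,d\nu(\omega)$ is continuous. Hence
$$\frac b{|F_n|}\int\psi_n\,dQ_n\longrightarrow\int\psi\,d\nu.$$
Combining the last four displays proves the lemma. □

LEMMA 5.2 (An input point in the class). *We have $\nu(\omega\cap[o]\ne\varnothing)>0$.*

PROOF. If $\mathfrak h$ contains a nonzero nilpotent $Y$, take $X':=X\setminus\operatorname{Fix}Y$ and
$$F_n:=\{\exp(jY):1\le j\le n\},\qquad R_n:=n^c.$$
Otherwise take $Y,Y'$ and $X'$ as in Lemma 2.4(2), and
$$F_n:=\{\exp(iY+jY'):1\le i,j\le n\},\qquad R_n:=e^{cn}.$$
For large $c$, Lemmas 2.4 and 5.1 apply to every compact $L\subseteq X'$, and the bound is zero. Thus $t\int\psi\,d\nu\le\log\int e^{t\psi}\,dP_\alpha$ for all real $t$. Differentiating at $t=0$ gives $\int\psi\,d\nu=\int\psi\,dP_\alpha$. The Laplace functionals therefore agree, so $\omega\cap X'$ has the same law under $\nu$ and $P_\alpha$.

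Next fix $i$, and let $K$ be a compact null set disjoint from $\operatorname{Fix}Y_i$. Choose a compact neighborhood $L$ of $K$ that is also disjoint from $\operatorname{Fix}Y_i$. With $F_n=\{\exp(jY_i):1\le j\le n\}$ and $R_n=e^{cn}$, the bound in Lemma 5.1 is a finite number $c'$ independent of $\psi$. Take $q(u)=t\min(1,|u|)$ with $t>0$, and take $f\ge0$ equal to $1$ on $K$, with support of measure at most $\varepsilon$. Then
$$t\,\nu(\omega\cap K\neq\varnothing)\le c'+\log(1+\alpha\varepsilon e^t).$$
Letting $\varepsilon\to0$ and then $t\to\infty$ shows that $\nu$-almost every $\omega$ misses $K$. Countably many such sets cover $(X\setminus X')\setminus[o]$. So $\omega\subseteq X'\cup[o]$ for $\nu$-almost every $\omega$.

If the lemma failed, we would have $\nu=P_\alpha$. Lemma 2.2 would then give $|\chi(\Pi)\cap K|=\gamma m(K)$ almost surely, for each compact $K$. This is impossible when $0<\gamma m(K)<1$. □

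PROOF OF THEOREM 1.3. Let
$$\chi(\omega):=\{y\in\phi(\omega):\omega\cap[y]=\varnothing\}.$$
If $\chi(\Pi)$ had positive intensity, its Palm measure would give no mass to $\{\omega\cap[o]\neq\varnothing\}$, contrary to Lemma 5.2. So almost surely each output point shares its class with an input point.

By Remark 2.1, the set $\phi(\Pi\cup\{o\})\cap[o]$ almost surely has at most one point. The element $\exp Y_1$ fixes $[o]$ pointwise, so this set is an $\exp Y_1$-invariant function of $\Pi$. By Lemmas 2.3 and 2.4, it is almost surely constant. The constant is $H$-invariant by equivariance. It is nonempty, since otherwise $\phi(\Pi)$ would be empty.

Write the constant as $\{so\}$. Then $H\subseteq sHs^{-1}$. These groups have the same dimension and the same finite number of components, so they are equal. By Remark 2.1, $\phi(\Pi)\cap[x]=\{\tau_sx\}$ for every $x\in\Pi$. Hence $\phi(\Pi)=\tau_s\Pi$. □

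**6. Axial stabilizers.** We recall what we need from [6]. A *local $G$-space* $M$ carries a partially defined right action $p.g$ whose orbit maps are local homeomorphisms. Haar measure induces a volume on $M$ through these charts. For a precompact open neighborhood $U$ of $e$, let $M[U]$ be the set of $p$ such that $g\mapsto p.g$ is a homeomorphism from $U$ onto an open set, and $p.g.h=p.gh$ whenever $g,h,gh\in U$. One has $M[U].g\subseteq M[U\cap g^{-1}U]$ for $g\in U$.

The group $G$ is *sofic* if, for all $U$ and $\varepsilon>0$, some $M$ of finite positive volume satisfies $\operatorname{vol}M[U]\ge(1-\varepsilon)\operatorname{vol}M$. Sofic groups are unimodular. Unimodular amenable groups are sofic, and so are groups containing a sofic lattice.

THEOREM 6.1 (Intensity is an invariant). *Let $X$ be algebraic, with $H$ axial and $G$ sofic. If $\mathbb X_\alpha$ and $\mathbb X_\beta$ are isomorphic, then $\alpha=\beta$.*

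We assume these hypotheses for the rest of the section and fix an isomorphism $\phi$. Write $H=A\rtimes C$ and $A=\{a_t=\exp tY\}$. Each element of $C$ conjugates $a_t$ to $a_{\pm t}$. So $H/C$ is a copy of $\mathbb R$ on which $H$ acts by isometries, and each point $go\in X$ determines a metric line $gH/C$. Put
$$H_T:=\{a_tc:|t|\le T/2,\ c\in C\}.$$
These sets are symmetric, and $H_TH_{T'}\subseteq H_{T+T'}$. Normalize Haar measure on $H$ by $\lambda_H(H_T)=T$. Normalize $\lambda$ to be the image of $m\times\lambda_H$ under $(x,h)\mapsto g_xh$.

The operator $\operatorname{ad}Y$ is diagonalizable. It is nonzero, since otherwise $A$ would act trivially on $X$. Its trace is zero by unimodularity. Let $\kappa>0$ be the sum of its positive eigenvalues, with multiplicity, so that the negative ones sum to $-\kappa$.

We will describe the output using entropy about $\beta\kappa$ per unit volume, and store entropy about $\alpha\kappa$ per unit volume in an approximation to the input.

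6.1. *Encoding the output.* We cut each output line into segments of length $T$, and describe each segment by a nearby point of an auxiliary process.

LEMMA 6.2 (Encoding). *For each large $T$ there is a number $\ell$, with $\log\ell=\kappa T+O(\log T)$, for which the following holds. Let $\Lambda$ be a Poisson process on $G$ of intensity $\ell$, with independent uniform marks, independent of $\Pi$. There is a subset $\Xi_T\subseteq\Lambda$, chosen by an equivariant Borel rule from $(\Pi,\Lambda)$, such that:*

1. *$\Xi_T$ has intensity at most $\beta(T^{-1}+T^{-2})$.*
2. *Each fixed finite-valued Borel function of $\Pi$ can be predicted from $\Xi_T$, with error probability tending to zero as $T\to\infty$.*

PROOF. Choose a $C$-invariant inner product on $\mathfrak g$ for which the eigenspaces of $\operatorname{ad}Y$ are orthogonal. Since $\mathfrak h\subseteq\ker\operatorname{ad}Y$, the complement $\mathfrak q:=\mathfrak h^\perp$ is $\operatorname{Ad}H$-invariant and contains all the other eigenspaces. Let
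$$V_T:=\{\exp q:q\in\mathfrak q,\ \|\operatorname{Ad}(h)q\|\le1/T\text{ for all }h\in H_T\}.$$
For large $T$, multiplication $H\times V_T\to G$ is injective. It identifies $\lambda$ with $\lambda_H\times\mu$, where $\mu$ has a fixed smooth positive density near $0\in\mathfrak q$. In a direction with eigenvalue $\xi$, the width of $V_T$ is comparable to $T^{-1}e^{-|\xi|T/2}$. So $\mu(V_T)$ is comparable to $T^{-\dim X}e^{-\kappa T}$. Set $\ell:=1/\mu(V_T)$.

For $y=go\in\phi(\Pi)$, project each point $ghv\in\Lambda\cap gHV_T$ to $ghC$. This does not depend on the choice of $g$. Given $\Pi$, the result is a marked Poisson process of rate one on the line $gH/C$. Call its points with marks below $T^{-2}$ *cuts*. In each gap between consecutive cuts, place *targets* at spacing $T$, starting from the cut with the smaller mark. Select the point nearest to each target. Let $\Xi_T$ consist of the points of $\Lambda$ selected for at least one $y$.

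Selected points have rate at most $T^{-1}+T^{-2}$ along a line. For $y=o$, their intensity measure on $H\times V_T$ is $H$-invariant, so it is $\lambda_H\times\mu'$ for some $\mu'$ of mass at most $T^{-1}+T^{-2}$. Integrating over $y$ gives
$$\mathbb E|\Xi_T\cap D|\le\beta\int\lambda(Dv^{-1})\,d\mu'(v)$$
for Borel $D\subseteq G$. Unimodularity now gives (1).

A given location on a line is within $T/2$ of a selected point with probability tending to one. Indeed, locations within $T$ of a cut, or within $\sqrt T$ of the midpoint of consecutive targets, have density $O(T^{-1/2})$. Any other location is within $T/2-\sqrt T$ of a target. Also, the probability of an empty interval of length $2\sqrt T$ within distance $T$ of the given location tends to zero.

Fix a nonnegative $f\in C_c(X)$. Choose a compact $D\subseteq G$ containing $g_yO$ for all $y\in\operatorname{supp}f$, where $O$ is a fixed neighborhood of $e$. With empty maxima equal to zero, we claim that
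$$\max\{f(\xi o):\xi\in\Xi_T\cap DH_T\}\longrightarrow\max\{f(y):y\in\phi(\Pi)\}\tag{6.1}$$
in probability.

First let $\xi=dh$, with $d\in D$ and $h\in H_T$, be selected for $y$. Then $y=\xi v^{-1}o$ for some $v\in V_T$. So $\xi o=do$ and $y=d(hv^{-1}h^{-1})o$, and $f(\xi o)-f(y)\to0$ uniformly. Conversely, with probability tending to one, each of the finitely many $y\in\phi(\Pi)\cap\operatorname{supp}f$ has a selected point $\xi=g_yhv$ with $h\in H_T$ and $v\in V_T$. Then $\xi=g_y(hvh^{-1})h\in DH_T$. This proves (6.1).

For a suitable countable family of $f$, the right sides of (6.1) determine $\phi(\Pi)$, and hence determine $\Pi$. So every indicator function of $\Pi$ is an $L^2$-limit of bounded continuous functions of finitely many of them. Together with (6.1), this proves (2). □

6.2. *Storing digits in the input.* Let $G^-$ be the connected subgroup whose Lie algebra is the sum of the negative eigenspaces of $\operatorname{ad}Y$. Conjugation by $a_t$ contracts $G^-$ to $e$ as $t\to\infty$, and multiplies the Haar measure of its subsets by $e^{-\kappa t}$. No nontrivial element of $H$ is contracted in this way, so $u\mapsto uo$ is injective on $G^-$.

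Fix a compact symmetric neighborhood $B$ of $e$ in $G^-$ and a compact neighborhood $D_0$ of $e$ in $G$. Put $L:=D_0^{-1}B^2o$. If $w\in B^2$ and $v$ is uniform on $D_0$, then $v^{-1}w$ has density at most $1/\lambda(D_0)$ and lies in the compact set $D_0^{-1}B^2$. Hence $v^{-1}wo$ lies in $L$ and has density at most a constant $c_0$, independent of $w$.

Let $n$ be a large integer, so that $B_n:=a_nBa_{-n}$ satisfies $B_n^2\subseteq B$. Choose a maximal set $E\subseteq B$ for which the sets $uB_n^2$, $u\in E$, are disjoint. We call its elements *digits*. The set $E$ is finite and $B\subseteq EB_n^4$, so
$$\log|E|\ge\kappa n-O(1).\tag{6.2}$$
The compact sets $K_u:=uB_n^2o$ are disjoint. Partition $L$ into finitely many Borel pieces $Q$, so small that $vQ$ meets at most one $K_u$ for each $v\in D_0$. Let $Z(\omega)$ be the set of pieces that meet $\omega$.

Apply Lemma 6.2 to $Z$, with $T$ large in terms of $n$. The selected set has the form
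$$\Xi=\{\xi\in\Lambda:F(\xi^{-1}\Pi,\xi^{-1}\Lambda)=1\}$$
for a Borel function $F$. By martingale convergence, we may take a predictor $\hat Z(\Xi)$ that depends only on $\Xi\cap D_1$, for a compact $D_1\subseteq G$. We may then replace $F$ by a function depending only on the restrictions of its arguments to compact sets. By the Mecke formula, this can be done while changing the status of an arbitrarily small intensity of points of $\Lambda$. Writing $\Xi$ for the new set and $\theta$ for its intensity, we arrange that
$$\theta\log(\ell T)+\frac1T\le\beta\kappa+\frac1n,\qquad\mathbb P\big(\hat Z(\Xi)\ne Z(\Pi)\big)\le\frac1n.\tag{6.3}$$
Let $L_1\subseteq X$ be a compact set through which $F$ depends on its first argument.

Now let $k$ be a large integer and put $R:=kn$. Given digits $u_0,\ldots,u_{k-1}$, define
$$w_k:=e,\qquad w_j:=u_ja_nw_{j+1}a_{-n},\qquad p_j:=u_0a_nu_1a_n\cdots u_{j-1}a_n.$$
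By induction,
$$w_j\in u_jB_n^2\subseteq B^2,\qquad w_0=p_jw_ja_{-jn}.\tag{6.4}$$

Take a Poisson process of *base points* on $G$, of intensity $\alpha/R$ and independent of $\Lambda$. Give each base point $k$ independent uniform digits and an independent uniform element $v\in D_0$. Let $\Theta$ be the set of points $bw_0a_{R/2}$, where $b$ runs over the base points and $w_0$ is formed from the digits of $b$. By unimodularity, $\Theta$ is Poisson with intensity $\alpha/R$. Hence
$$\omega(\Theta):=\{x\in X:\Theta\cap g_xH_R\neq\varnothing\}$$
has law $P_\alpha$, and
$$\Xi^*:=\{\xi\in\Lambda:F(\omega(\xi^{-1}\Theta),\xi^{-1}\Lambda)=1\}$$
has intensity $\theta$. The set $\Xi^*$ is obtained from $\Lambda$ and the marked base points by an equivariant rule with a compact window.

LEMMA 6.3 (Recovering a digit). *Add an independently marked base point at $e$. For each $j<k$, one can compute a list of at most $n$ digits from $v$, from $u_0,\ldots,u_{j-1}$, and from $\Xi^*$ in a compact window, so that*
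$$\frac1k\sum_{j<k}\mathbb P(u_j\text{ is not on list }j)\le\frac{c_1}{\sqrt n}+\frac{c_2(n)}k.$$
*Here $c_1$ is independent of $n$ and $k$, and $c_2(n)$ is independent of $k$.*

PROOF. Put $g:=p_jv$. List the digits $u$ for which $K_u$ meets $vQ$ for some $Q\in\hat Z(g^{-1}\Xi^*)$. If there are more than $n$, use the empty list.

By (6.4), we have $g^{-1}\Theta=\Theta'\cup\{z\}$, where
$$z=v^{-1}w_ja_{R/2-jn}$$
and $\Theta'$ is Poisson with intensity $\alpha/R$. The processes $\Theta'$ and $\Lambda':=g^{-1}\Lambda$ are independent of each other and of the marks of the added point. The point $x:=zo=v^{-1}w_jo$ lies in $L$, has density at most $c_0$, and satisfies $vx\in K_{u_j}$.

We first control the failure of $\omega(\cdot)$ to be equivariant. Choose $r$, independent of $k$, such that
$$\xi g_{\xi^{-1}y}\in g_yH_r\quad(\xi\in D_1,\ y\in D_1L_1),\qquad g'\in g_{g'o}H_r\quad(g'\in D_0^{-1}B^2).$$
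This is possible because the section is bounded on compact sets. For such $\xi$ and $y$, and any $\Theta''\subseteq G$, we have $y\in\xi\,\omega(\xi^{-1}\Theta'')$ exactly when $\Theta''$ meets $\xi g_{\xi^{-1}y}H_R$. This set lies between $g_yH_{R-r}$ and $g_yH_{R+r}$. So $\omega(\xi^{-1}\Theta'')$ and $\xi^{-1}\omega(\Theta'')$ agree on $L_1$ for all $\xi\in D_1$, provided that $\Theta''$ misses
$$\{g_yh:y\in D_1L_1,\ h\in H_{R+r}\setminus H_{R-r}\}.$$

The process $\Theta'$ meets this set with probability at most $2r\alpha\,m(D_1L_1)/R$. If $r\le jn\le R-r$, then $z\in g_xH_{R-r}$. In that case $z$ is not in the set, and $\omega(\Theta'\cup\{z\})=\omega(\Theta')\cup\{x\}$. So, outside events of average probability at most $c_2(n)/k$, the set $g^{-1}\Xi^*$ agrees on $D_1$ with the set $\Xi$ computed from $(\omega(\Theta')\cup\{x\},\Lambda')$.

Let $\mathcal E$ be the event that $\hat Z(\Xi)\ne Z(\Pi)$ or $|\Pi\cap L|>n$. By (6.3) and Markov's inequality, $\mathbb P(\mathcal E)=O(1/n)$. By the Mecke formula and the Cauchy–Schwarz inequality,
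$$\mathbb P\big((\omega(\Theta')\cup\{x\},\Lambda')\in\mathcal E\big)\le\frac{c_0}{\alpha}\,\mathbb E\big[|\Pi\cap L|;\mathcal E\big]\le\frac{c_1}{\sqrt n}.$$
When none of these failures occurs, the prediction has at most $n$ pieces and includes the piece containing $x$. The list then contains $u_j$. □

6.3. *Comparing the two entropies.* We now run the construction in a space of finite volume.

PROOF OF THEOREM 6.1. Fix $n$ and $k$ as above, and let $\varepsilon>0$. Let $U_0$ be a precompact open neighborhood of $e$ containing the window of the rule for $\Xi^*$. Let $U$ be another, containing $DU_0$, where $D\ni e$ is the window in Lemma 6.3. Choose $M$ with $\operatorname{vol}M[U]\ge(1-\varepsilon)\operatorname{vol}M$.

Place independent Poisson processes $\Lambda_M$ and $\mathcal B$ on $M$, with the intensities and marks of $\Lambda$ and of the base points. At each point of $\Lambda_M\cap M[U_0]$, apply the rule for $\Xi^*$ in the chart at that point. Let $\Xi_M$ be the set of selected points, so $\mathbb E|\Xi_M|\le\theta\operatorname{vol}M$.

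In the chart at a point of $M[U]$, this construction agrees on $D$ with the construction on $G$. So each base point in $M[U]$ has lists as in Lemma 6.3. Give the other base points empty lists. The expected total number of digits is $(\alpha/n)\operatorname{vol}M$. By the Mecke formula, the expected number missing from their lists is at most $\eta(\alpha/n)\operatorname{vol}M$, where
$$\eta:=\varepsilon+\frac{c_1}{\sqrt n}+\frac{c_2(n)}k.$$

Let $\mathcal S$ consist of $\Lambda_M$ with its marks, the locations of the base points, and their elements $v$. Let $\mathbf u$ be the collection of all digits. Given $\mathcal S$, both $\mathbf u$ and $\Xi_M$ take finitely many values. Writing $\mathsf H$ for conditional Shannon entropy, we have
$$\frac\alpha n\operatorname{vol}M\cdot\log|E|=\mathsf H(\mathbf u\mid\mathcal S)\le\mathsf H(\Xi_M\mid\mathcal S)+\mathsf H(\mathbf u\mid\Xi_M,\mathcal S).\tag{6.5}$$

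For the first term, put $p:=1/(\ell T)$, and give each $S\subseteq\Lambda_M$ the probability $p^{|S|}(1+p)^{-|\Lambda_M|}$. Gibbs' inequality and (6.3) give
$$\mathsf H(\Xi_M\mid\mathcal S)\le\mathbb E|\Xi_M|\log(\ell T)+p\,\mathbb E|\Lambda_M|\le\Big(\beta\kappa+\frac1n\Big)\operatorname{vol}M.$$

For the second term, reveal the digits of each base point in order. To reveal a digit, first say whether it is on its list, and then name it within the list or within $E$. The chain rule gives
$$\mathsf H(\mathbf u\mid\Xi_M,\mathcal S)\le\frac\alpha n\operatorname{vol}M\cdot\big(\log(2n)+\eta\log|E|\big).$$

Substituting both bounds into (6.5), we obtain
$$\frac\alpha n\big((1-\eta)\log|E|-\log(2n)\big)\le\beta\kappa+\frac1n.$$
Let $\varepsilon\to0$, then $k\to\infty$, and then $n\to\infty$. By (6.2), $\alpha\kappa\le\beta\kappa$. The same argument for $\phi^{-1}$ gives the reverse inequality. □

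**7. The classification.** We need two facts about $J$. When $G$ is a Lie group, the map $s^{-1}\tau_s$ fixes $o$ and has derivative $\operatorname{Ad}(s^{-1})$ there. So $J(s)=|\det\operatorname{Ad}(s)|_{\mathfrak g/\mathfrak h}|$.

LEMMA 7.1 (Range of $J$). *Let $X$ be algebraic. Then $J$ is either trivial or onto $(0,\infty)$. It is onto if $H$ is axial and $G$ is not unimodular.*

PROOF. The group $N_G(H)$ is semialgebraic, so it has finitely many components. The image of its identity component is trivial or all of $(0,\infty)$. In the first case the whole image is finite, and hence trivial.

Suppose $H=A\rtimes C$ is axial and $G$ is not unimodular. Since $G$ has finitely many components, the $\operatorname{Ad}G$-invariant functional $\operatorname{tr}\circ\operatorname{ad}$ on $\mathfrak g$ is nonzero. It vanishes on the nontrivial weight spaces of $A$, so it is nonzero on some $A$-fixed vector. Averaging over $C$ gives an $H$-fixed vector $Y_0$ with $\operatorname{tr}\operatorname{ad}Y_0\ne0$. Then $\exp Y_0$ centralizes $H$, and $J(\exp Y_0)=e^{\operatorname{tr}\operatorname{ad}Y_0}\neq1$. □

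PROOF OF THEOREM 1.2. If $H$ is compact, then $X$ is noncompact and Theorem 1.1 gives a finitary isomorphism. If $J$ is nontrivial, Lemma 7.1 provides a right translation from $\mathbb X_\alpha$ to $\mathbb X_\beta$.

Suppose that $H$ is noncompact and $J$ is trivial. Then $H$ is dispersive by Lemma 2.4, so Theorem 1.4 excludes a finitary isomorphism. If $H$ is not axial, Theorem 1.3 excludes every factor. If $H$ is axial, then $G$ is unimodular by Lemma 7.1, and under the assumption in (2), Theorem 6.1 excludes an isomorphism.

It remains to check the last sentence of the theorem. Unimodular amenable groups are sofic [6]. If $G$ is reductive, its identity component is finitely covered by the product of a connected abelian Lie group and a connected semisimple Lie group. Both factors contain lattices, the second by [2], so $G$ contains a lattice. Countable linear groups are locally residually finite, and hence sofic. So $G$ is sofic by [6]. □

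PROOF OF COROLLARY 1.5. The space $X$ is algebraic, and $G$ is amenable in the Euclidean case and reductive in the hyperbolic case. For $k=0$ the stabilizer is compact. For $k\ge1$ it is the product of $O(d-k)$ and the isometry group of the subspace. This group is noncompact and preserves no other $k$-dimensional totally geodesic subspace. So $N_G(H)=H$ and $J$ is trivial. Apply Theorem 1.2. □

For $k\ge1$, apart from geodesics in $\mathbb H^d$, Theorem 1.3 says more: the identity is the only factor between these systems.

PROOF OF COROLLARY 1.6. Sufficiency follows from Theorem 1.1 and right translations. Conversely, suppose $H$ is noncompact and the systems are finitarily isomorphic. If $m(X)<\infty$, the empty configuration is the only atom of $P_\alpha$. Its mass is $e^{-\alpha m(X)}$, so $\alpha=\beta$.

If $m(X)=\infty$, then $L^2(X)$ has no nonzero $G$-invariant vector. By the Howe–Moore theorem [10], its matrix coefficients vanish at infinity. So it has no nonzero $H$-invariant vector either. Thus $H$ is dispersive, and Theorem 1.4 applies. □

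Our methods leave the following cases open. Soficity enters only in Section 6.3, and we do not know whether it can fail for a unimodular real algebraic group.

QUESTION 1. Does Theorem 6.1 hold for every unimodular real algebraic group?

The proof of Theorem 1.3 relies on Lemma 2.4, which can fail for stabilizers that are not algebraic.

QUESTION 2. Does Corollary 1.6 hold for measurable isomorphisms? In particular, does it hold when $H$ is an infinite discrete subgroup of $\mathrm{SL}(2,\mathbb R)$ of infinite covolume?
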